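\documentclass[11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools, amsfonts, amssymb}
\usepackage[letterpaper,hmargin=1.0in,vmargin=1.0in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\parskip\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
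\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cov}{Cov}

\title[Radon-Nikodym derivative estimates for Brownian LPP]{Optimal and depth-free Radon-Nikodym derivative estimates for inhomogeneous Brownian last passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Radon-Nikodym derivative of inhomogeneous Brownian last passage percolation (LPP) across $m$ curves against the Wiener measure, on compacts away from the origin, has $L^p$ norm at most $\e^{Cp^2m}$, uniformly over all initial data with maximum zero. This improves the bound $\e^{O_p(m^2\log m)}$ of Tassopoulos and Sarkar, and the order in $m$ is optimal. The proof rests on an exact formula for the derivative as a conditional covariance, which also gives a pathwise estimate with constants independent of $m$.

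As an application, we show that the spatial increments of the KPZ fixed point have a bounded Radon-Nikodym derivative against Brownian motion on compacts whenever the initial data grows at most linearly. This gives the $L^p$ bounds conjectured by Hammond. For general initial data $h_0$, the derivative at unit time is in $L^{\infty-}$ on all compacts if and only if $(x^2-h_0(x))/|x|^{4/3}\to\infty$ as $|x|\to\infty$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $B_1,\dots,B_m$ be independent rate two Brownian motions starting from the origin. Their last passage percolation (\textbf{LPP}) values are
\[
B[(0,k)\to(t,j)]=\max_{0=t_k\le\dots\le t_{j-1}=t}\ \sum_{i=j}^k\big(B_i(t_{i-1})-B_i(t_i)\big),\qquad 1\le j\le k\le m .
\]
Given initial data $\ul g=(g_1\ge\dots\ge g_m)$, the \textbf{inhomogeneous Brownian LPP} (\textbf{BLPP}) of depth $m$ is
\begin{equation}\label{eq:H}
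H(t)=\max_{1\le k\le m}\big(g_k+B[(0,k)\to(t,1)]\big),\qquad t\ge0 .
\end{equation}
It is the top particle of the \textbf{Brownian TASEP}, a system of Brownian particles each reflected upwards off the one below. Ordering the data costs no generality, because \eqref{eq:H} is unchanged when $g_k$ is replaced by $\max_{j\ge k}g_j$.

Fix $0<\ell<r$. Let $\nu$ be the law of $H$ on $[\ell,r]$, and let $\mu$ be the law on $[\ell,r]$ of a rate two Brownian motion starting from the origin. Sarkar and Vir\'ag \cite[Theorem 4.3]{SV} proved that $\nu\ll\mu$. Tassopoulos and Sarkar \cite[Theorem 1.1]{TSa} proved that $\diff\nu/\diff\mu$ lies in every $L^p(\mu)$, $p<\infty$, with norm $O_p(\e^{d_pm^2\log m})$. Their estimate carries further factors which depend on the gaps $g_k-g_m$. Our first result gives the correct order in $m$ and removes all dependence on the gaps.

\begin{theorem}[Optimal Radon-Nikodym derivative estimates]\label{thm:main}
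There is a constant $C$, depending only on $\ell$ and $r$, such that for all $m\ge1$, all $g_1\ge\dots\ge g_m$ and all $p>1$,
\[
\norm{\frac{\diff\nu}{\diff\mu}}_{L^p(\mu)}\le\exp\big(Cp^2(m+g_1^2)\big).
\]
For $\ul g=\ul 0$ and every $p>1$, one has $\liminf_{m\to\infty}m^{-1}\log\norm{\diff\nu/\diff\mu}_{L^p(\mu)}\ge2(1-1/p)$.
\end{theorem}

The exponential growth is forced by the fact that $H$ can have height and slope of order $\sqrt m$. Our main technical result, Theorem \ref{thm:free}, allows a linear function to be subtracted from $H$. It bounds the derivative in terms of tail probabilities of the recentred process, with constants that depend neither on $m$ nor on the data. It therefore survives the KPZ scaling limit.

To state the consequence, call $h_0:\R\to\R\cup\{-\infty\}$ \textbf{finitary} if it is bounded above on compacts, is not identically $-\infty$, and satisfies $(x^2-h_0(x))/|x|\to\infty$ as $|x|\to\infty$. The \textbf{KPZ fixed point} \cite{MQR, NQR} at unit time is
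\[
\fh(y)=\sup_{x\in\R}\big(h_0(x)+\cS(x,y)\big),
\]
where $\cS$ is the Airy sheet \cite{DOV}. Other times reduce to this one by scaling. For any compact interval $I=[\ell,r]\subset\R$, let $\nu_0$ be the law of $\fh(\cdot)-\fh(\ell)$ on $I$. Let $\mu_0$ be the law on $I$ of a rate two Brownian motion vanishing at $\ell$, and put $\varrho=\diff\nu_0/\diff\mu_0$.

\begin{theorem}[Brownian regularity of the KPZ fixed point]\label{thm:kpz}
Let $h_0$ be finitary.
\begin{enumerate}
\item[(i)] Suppose $h_0(x)\le A(1+|x|)$ for all $x$, and $h_0(x_0)\ge-A$ for some $|x_0|\le A$. Then $\norm{\varrho}_{L^\infty(\mu_0)}\le C_{A,I}$.
\item[(ii)] If
\begin{equation}\label{eq:43}
\lim_{|x|\to\infty}\frac{x^2-h_0(x)}{|x|^{4/3}}=\infty,
\end{equation}
then $\varrho\in L^p(\mu_0)$ for all $p<\infty$ and all $I$. If \eqref{eq:43} fails, then for each $p>1$ we have $\varrho\notin L^p(\mu_0)$ whenever $I=[-d,d]$ with $d$ large enough.
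\item[(iii)] For all $I$ and $K>0$, every Borel set $E$ with $\mu_0(E)$ small enough satisfies
\[
\nu_0(E)\le\exp\big(-K\log^{3/4}(1/\mu_0(E))\big).
\]
\end{enumerate}
\end{theorem}

Part (i) includes flat initial data, and so the Airy$_1$ process.

The proofs use auxiliary paths placed above $H$. Let $W$ be an independent Brownian motion with positive drift, started above $g_1$. Given a path $f$ on $[\ell,r]$, condition $W$ to agree with $f$ there, and let $E_-$ and $E_+$ be the events that $W$ stays above $H$ before time $\ell$ and after time $r$. Theorem \ref{thm:exact} states that
\begin{equation}\label{eq:informal}
\frac{\diff\nu}{\diff\,\mathrm{Law}(W|_{[\ell,r]})}(f)=\frac{\Cov(\one_{E_-},\one_{E_+}\mid H<f\text{ on }[\ell,r])}{\PP(H<W\text{ on }[0,\infty),\ W<f\text{ on }[\ell,r]\mid H<f\text{ on }[\ell,r])},
\end{equation}
where $W$ is unconditioned in the denominator. The task is then to bound from below the conditional probability that one path fits between $H$ and $f$. We show that the conditional probability for $n$ non-intersecting paths to fit is at most the product of the $n$ individual ones. A crude lower bound for $n$ paths thus enters \eqref{eq:informal} only through its $n$-th root, and $n$ is ours to choose.

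\subsection{Organisation of the paper}
Sections \ref{sec:not} and \ref{sec:prelim} contain notation and the results we quote. Section \ref{sec:det} gives determinantal formulae for Brownian TASEP below non-intersecting Brownian motions. Section \ref{sec:exact} derives the product inequality and \eqref{eq:informal}. The depth-free estimate and Theorem \ref{thm:main} are proved in Section \ref{sec:est}, and Theorem \ref{thm:kpz} in Section \ref{sec:kpz}. Three technical lemmas are proved in the Appendix (Section \ref{sec:app}).

\subsection{Related work}
For narrow wedge data, Corwin and Hammond \cite{CH} proved $\nu_0\ll\mu_0$. Calvert, Hammond and Hegde \cite{CHH} proved $\varrho\in L^{\infty-}$, and Dauvergne \cite{Dau} proved $\varrho\in L^\infty$.

For the class of data in Theorem \ref{thm:kpz}(i), Hammond \cite{Ham} obtained $L^{3-}$ comparisons on a random number of random subintervals; see also \cite{CHH}. Conjecture 1.3 of \cite{Ham} asks for $L^p$ bounds, for all $p$, without subdividing. It is recorded as open in \cite{TSb, TSc}, and Theorem \ref{thm:kpz}(i) proves these bounds for the KPZ fixed point.

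For finitary data, absolute continuity is due to \cite{SV} and mutual absolute continuity to \cite{TSc}. The strongest quantitative comparison we know of is that of \cite{TSb}, namely $\nu_0(E)\le C\exp(-c\log^{a}(1/\mu_0(E)))$ for some $a\in(0,1)$. The authors of \cite{TSa, TSb} expected $L^{\infty-}$ control for all finitary data. By Theorem \ref{thm:kpz}(ii), $h_0(x)=x^2-|x|^{4/3}$ is a counterexample. Theorem \ref{thm:main} also corrects the lower bound $\e^{d_pm^2}$ stated in \cite[Theorem 4.2]{TSa}; see the remark closing Section \ref{sec:est}.

Several ingredients come from earlier work. The determinant in Section \ref{sec:det} combines those of Karlin and McGregor \cite{KM} and Warren \cite[Proposition 8]{War}. The argument for Lemma \ref{lem:survive} follows the computation of non-collision probabilities in \cite{BBO}. Representing TASEP by a signed determinantal measure is an idea of Sasamoto \cite{Sas}, carried out for reflected Brownian motions with general data in \cite{NQR}. Proposition \ref{prop:det} is akin to the path integral determinants of \cite{BCR} and the J\'anossy densities of \cite{BS}. The auxiliary paths resemble the wanderers of \cite{AFM}. To our knowledge, formula \eqref{eq:informal} and its combination with a product inequality are new.

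\section{Notation}\label{sec:not}

The letters $C,c$ denote positive constants whose values may vary; their dependence on parameters is given by subscripts or stated in the text. Vectors are underlined, $\N=\{1,2,\dots\}$, $a_+=a\vee0$, $a_-=(-a)\vee0$ and $L^{\infty-}=\bigcap_{p<\infty}L^p$. All Brownian motions and bridges have rate two. We write $\varphi_t(x)=(4\pi t)^{-1/2}\e^{-x^2/4t}$ and $P_tu=\varphi_t*u$.

Let $I=[\ell,r]$, and give $C(I)$ the uniform norm $\norm{\cdot}$. For $f\in C(I)$ put $\osc f=\max f-\min f$. An inequality such as $H<f$, with no domain specified, is meant at every point of $I$. Let $\WW$ be the $\sigma$-finite law on $C(I)$ of a Brownian motion whose value at $\ell$ is distributed according to Lebesgue measure. Thus $\mu(\diff f)=\varphi_\ell(f(\ell))\WW(\diff f)$. We assume $\ell>0$ until Section \ref{sec:kpz}.

\section{Preliminaries}\label{sec:prelim}

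\subsection{Brownian TASEP}
Put $H_k(t)=\max_{k\le j\le m}(g_j+B[(0,j)\to(t,k)])$, so that $H=H_1\ge\dots\ge H_m$. The process $\ul H$ is Markov, and
\begin{equation}\label{eq:sde}
H_k=g_k+B_k+\alpha_k .
\end{equation}
Here $\alpha_m=0$, and for $k<m$ the process $\alpha_k$ is continuous, non-decreasing and grows only when $H_k=H_{k+1}$. These facts follow from Skorokhod's lemma; see \cite[Section 5]{TSa}. From the definition, $|H_k(t)-g_k|\le2\sum_j\sup_{[0,t]}|B_j|$. Also, adding one function $\gamma$ with $\gamma(0)=0$ to all the $B_j$ adds $\gamma$ to all the $H_k$.

\subsection{Brownian estimates}
For a Brownian motion $B$ from the origin and $a,v,T,\delta>0$, we have the standard facts
\begin{gather}
\PP(B(s)\ge a+vs\text{ for some }s\ge0)=\e^{-av},\label{eq:line}\\
\PP\Big(\sup_{[0,T]}|B|<\delta\Big)\ge\e^{-C(1+T/\delta^2)},\qquad \PP\big(|B(s)|<\delta(1+s)\ \forall s\ge0\big)\ge\e^{-C(1+1/\delta^2)}.\label{eq:ball}
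\end{gather}
The last is the small ball estimate for the bridge $(1-t)B(t/(1-t))$.

For absolutely continuous $\gamma$ with $\gamma(0)=0$, put $\cI(\gamma)=\frac14\int_0^\infty\dot\gamma^2$. Let $\ul B$ consist of $N$ independent Brownian motions, and let $A+\gamma$ denote the set $A$ with $\gamma$ added to every coordinate. The $q$-th moment of the Cameron-Martin density of this shift is $\e^{q(q-1)N\cI(\gamma)}$. H\"older's inequality with $q=1+\eta$ therefore gives
\begin{equation}\label{eq:CM}
\PP(\ul B\in A+\gamma)\ge\PP(\ul B\in A)^{1+1/\eta}\,\e^{-(1+\eta)N\cI(\gamma)},\qquad\eta>0 .
\end{equation}
For $f\in C(I)$ let $\cI_f=\inf\{\cI(\gamma):\gamma\le f\}$. Then
\begin{equation}\label{eq:convex}
\cI_f\le\norm f^2/4\ell,\qquad\PP(B\le f)\le\e^{-\cI_f}.
\end{equation}
For the first bound take $\gamma(t)=-\norm f((t/\ell)\wedge1)$. For the second, averaging $k$ independent copies of $B$ gives $\PP(B\le f)^k\le\PP(B/\sqrt k\le f)$, and Schilder's theorem applies as $k\to\infty$.

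\subsection{The Airy sheet}
The Airy sheet is a random continuous function on $\R^2$. Put $\cR(x,y)=\cS(x,y)+(x-y)^2$. We use the following published facts.

\begin{enumerate}
\item[(A1)] The law of $\cR$ is invariant under translations of $\R^2$ and under $(x,y)\mapsto(-x,-y)$. For $y<y'$, the difference $\cS(x,y')-\cS(x,y)$ is non-decreasing in $x$ \cite[Section 9]{DOV}.
\item[(A2)] For $s\ge0$, $\PP(\sup_{[0,1]^2}|\cR|>s)\le C\e^{-cs^{3/2}}$ \cite[Section 10]{DOV}. The variable $\cR(0,0)$ has the GUE Tracy-Widom law, so $0<\PP(\cR(0,0)\le-s)\le C\e^{-cs^3}$ \cite{RRV}.
\item[(A3)] Let $\cS_1,\dots,\cS_k$ be independent Airy sheets. Then $k^{1/3}\cS$ has the law of the function $(x,y)\mapsto\max\sum_{i=1}^k\cS_i(x_{i-1},x_i)$, the maximum being over sequences with $x_0=k^{2/3}x$ and $x_k=k^{2/3}y$ \cite[Section 1]{DOV}.
\item[(A4)] For $T\in\N$ put $k_T(x)=8T^3+1+\lceil8T^2x\rceil$. There is a coupling of $\cS$ with Brownian environments, one for each $T$, such that for each $x$, as $T\to\infty$,
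\[
B[(0,k_T(x))\to(T+y,1)]-8T^2-4T(x+y)\longrightarrow\cS(x,y)
\]
in probability, locally uniformly in $y$. This is \cite[Theorem 1.5]{DOV} with $n=8T^3$, $s=-2xn^{-1/3}$ and $t=1$, combined with Brownian scaling and the continuity of the directed landscape.
\item[(A5)] The process $\cS(\cdot,0)$ is a parabolic Airy$_2$ process \cite{DOV}. Given its values outside a bounded open interval, it stochastically dominates the Brownian bridge joining its values at the endpoints. This is the Brownian Gibbs property together with monotonicity \cite[Theorem 3.1, Lemma 2.6]{CH}.
\end{enumerate}

\section{Brownian TASEP below non-intersecting Brownian motions}\label{sec:det}

Fix $n\ge0$, starting points $w_1>\dots>w_n>g_1$ and parameters $\lambda_1>\dots>\lambda_n>0$, and put $N=n+m$. Let $W_1,\dots,W_n$ be independent Brownian motions started from $\ul w$ and independent of $\ul H$. They have no drift under $\PP$, and drifts $2\lambda_i$ under $\PP^{\ul\lambda}$. Let $\zeta$ be the first time that two of $W_1,\dots,W_n,H$ meet, and let $Y=W_1$. When $n=0$ we set $\zeta=\infty$ and $Y=H$. In this section we compute the law of $Y$ on the event $\{\zeta=\infty\}$.

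Let $\mathcal E$ be the space of smooth functions $\R\to\R^N$ whose derivatives of every order $j\ge0$ grow at most exponentially. For $u\in\mathcal E$, let $\Delta_u(\ul w,\ul h)$ be the $N\times N$ determinant with rows
\[
u(w_1),\ \dots,\ u(w_n),\ u(h_1),\ u'(h_2),\ \dots,\ u^{(m-1)}(h_m).
\]

\begin{lemma}\label{lem:KM}
For $u\in\mathcal E$, $t>0$ and $a\in\R\cup\{\infty\}$,
\[
\EE\big[\Delta_u(\ul W(t),\ul H(t));\ \zeta>t,\ Y(t)\le a\big]=\Delta_{P_t(u\one_{(-\infty,a]})}(\ul w,\ul g).
\]
\end{lemma}

\begin{proof}
First let $a=\infty$. Apply It\^o's formula and \eqref{eq:sde} to $M_s=\Delta_{P_{t-s}u}(\ul W(s),\ul H(s))$. Each row solves the backward heat equation in its own variable, so the $\diff s$ terms cancel. The coefficient of $\diff\alpha_k$ is the $h_k$-derivative of the determinant. It has two equal rows when $h_k=h_{k+1}$, so these terms vanish as well. Hence $M$ is a local martingale, and it is a martingale because the suprema of $|W_i|$ and $|H_k|$ on $[0,t]$ have Gaussian tails. Two rows coincide at time $\zeta$. Optional stopping at $t\wedge\zeta$ gives the claim.

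For finite $a$, take a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $\chi_\varepsilon(x)=\chi((x-a)/\varepsilon)$ and apply the first case to $u\chi_\varepsilon$. As $\varepsilon\to0$, every derivative of $P_t(u\chi_\varepsilon)$ converges to that of $P_t(u\one_{(-\infty,a]})$. On $\{\zeta>t\}$, the determinant $\Delta_{u\chi_\varepsilon}(\ul W(t),\ul H(t))$ equals $\Delta_u(\ul W(t),\ul H(t))$ if $Y(t)\le a$, and vanishes if $Y(t)\ge a+2\varepsilon$. Lemma \ref{lem:cutoff} justifies dominated convergence.
\end{proof}

We now choose the columns. Define the column vectors
\begin{align*}
\theta(y)&=\Big(\e^{\lambda_1y-\lambda_1^2r},\dots,\e^{\lambda_ny-\lambda_n^2r},\ 1,\ y,\dots,\tfrac{y^{m-1}}{(m-1)!}\Big)^{\top},\\
\psi(x)&=\Big(\varphi_\ell(w_1-x),\dots,\varphi_\ell(w_n-x),\ \varphi_\ell(g_1-x),\ \varphi_\ell'(g_2-x),\dots,\varphi_\ell^{(m-1)}(g_m-x)\Big)^{\top},
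\end{align*}
and put $J(\ul w,\ul g)=\e^{r|\ul\lambda|^2-\ul\lambda\cdot\ul w}\Delta_\theta(\ul w,\ul g)$.

\begin{lemma}\label{lem:survive}
We have $\PP^{\ul\lambda}(\zeta=\infty)=J(\ul w,\ul g)$. When $n=1$, this equals
\[
q_\lambda(w;\ul g)=\PP(w-S_k>g_k\text{ for }1\le k\le m),
\]
where the $S_k$ are the partial sums of independent exponential variables of rate $\lambda$.
\end{lemma}

\begin{proof}
Consider
\[
R_\lambda(w)=\int_{g_1}^w\int_{g_2}^{z_1}\cdots\int_{g_m}^{z_{m-1}}\lambda^m\e^{\lambda z_m}\,\diff z_m\cdots\diff z_1 .
\]
It differs from $\e^{\lambda w}$ by a polynomial of degree less than $m$. It satisfies $R_\lambda^{(k-1)}(g_k)=0$ for $1\le k\le m$, and equals $\e^{\lambda w}q_\lambda(w;\ul g)$ for $w>g_1$. The lower right $m\times m$ block of $\Delta_\theta$ is triangular with unit diagonal. Column operations therefore give
\begin{equation}\label{eq:J}
J(\ul w,\ul g)=\e^{-\ul\lambda\cdot\ul w}\det\big[\e^{\lambda_jw_i}q_{\lambda_j}(w_i;\ul g)\big]_{i,j=1}^n .
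\end{equation}
By the rearrangement inequality, $|J|\le n!$.

The operator $P_t$ multiplies $\e^{\lambda y}$ by $\e^{t\lambda^2}$ and changes a polynomial only by terms of lower degree. Hence $\Delta_{P_t\theta}=\e^{t|\ul\lambda|^2}\Delta_\theta$. Lemma \ref{lem:KM} and Girsanov's theorem now give
\[
J(\ul w,\ul g)=\EE^{\ul\lambda}\big[J(\ul W(t),\ul H(t));\ \zeta>t\big].
\]
Under $\PP^{\ul\lambda}$ we have $W_i(t)/t\to2\lambda_i$ and $H(t)/t\to0$. Also $\PP(S_m<w-g_1)\le q_\lambda(w;\ul g)\le1$. So, in the expansion of \eqref{eq:J} at $(\ul W(t),\ul H(t))$, the diagonal term tends to $1$ and all other terms tend to $0$. Bounded convergence completes the proof.
\end{proof}

For Borel $A\subseteq C(I)$ and $f\in C(I)$, define the $N\times N$ matrices
\[
G(A)=\int_A\psi(\omega(\ell))\,\theta(\omega(r))^\top\,\WW(\diff\omega),\qquad G_f=G(\{\omega:\omega<f\}).
\]

\begin{proposition}\label{prop:det}
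With $\adj$ denoting the adjugate matrix,
\begin{align}
\PP^{\ul\lambda}(\zeta=\infty,\ Y<f)&=\e^{-\ul\lambda\cdot\ul w}\det G_f\qquad\text{for all }f\in C(I),\label{eq:cdf}\\
\PP^{\ul\lambda}(\zeta=\infty,\ Y|_I\in\diff f)&=\e^{-\ul\lambda\cdot\ul w}\,\theta(f(r))^\top\adj(G_f)\,\psi(f(\ell))\ \WW(\diff f).\label{eq:pdf}
\end{align}
\end{proposition}

\begin{proof}
Let $A=\{\omega:\omega(t_i)\le a_i,\ 0\le i\le k\}$, where $\ell=t_0<\dots<t_k=r$. By the Markov property at time $r$, Lemma \ref{lem:survive} and Girsanov's theorem,
\[
\e^{\ul\lambda\cdot\ul w}\,\PP^{\ul\lambda}(\zeta=\infty,\ Y|_I\in A)=\EE\big[\Delta_\theta(\ul W(r),\ul H(r));\ \zeta>r,\ Y|_I\in A\big].
\]
Applying Lemma \ref{lem:KM} successively on $[t_{k-1},t_k],\dots,[t_0,t_1],[0,t_0]$ shows that the right side is $\det G(A)$.

Consider the finite signed measure on $C(I)^N$ given by
\[
\sigma(\diff\ul\omega)=\frac1{N!}\det[\psi_i(\omega_j(\ell))]\,\det[\theta_i(\omega_j(r))]\ \WW^{\otimes N}(\diff\ul\omega).
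\]
Andr\'eief's identity gives $\det G(A)=\sigma(A^N)=\sigma(\max_j\omega_j\in A)$. The sets $A$ form a generating $\pi$-system and exhaust $C(I)$. Hence $\e^{\ul\lambda\cdot\ul w}\PP^{\ul\lambda}(\zeta=\infty,\ Y|_I\in\cdot)$ is the image of $\sigma$ under the pointwise maximum. Evaluating on $\{\omega<f\}$ and using Andr\'eief's identity again gives \eqref{eq:cdf}.

The starting points $\omega_j(\ell)$ are almost everywhere distinct. Suppose the path starting highest meets another path. At the first such time, exchange its future with that of the path of least index that it meets. This map is an involution, and it preserves $\WW^{\otimes N}$ by the strong Markov property. It leaves $\max_j\omega_j$ and the first determinant in $\sigma$ unchanged, and reverses the sign of the second. These configurations therefore contribute nothing to the image measure.

By symmetry, the image measure thus has $\WW$-density
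\[
\frac1{(N-1)!}\int_{\omega_2,\dots,\omega_N<f}\det[\psi_i(\omega_j(\ell))]\,\det[\theta_i(\omega_j(r))]\Big|_{\omega_1=f}\ \prod_{j=2}^N\WW(\diff\omega_j).
\]
Expand both determinants along the first column and apply Andr\'eief's identity to the minors. The coefficient of $\psi_i(f(\ell))\theta_j(f(r))$ is the $(i,j)$ cofactor of $G_f$, which is \eqref{eq:pdf}.
\end{proof}

\section{Inhomogeneous BLPP: an exact formula for the Radon-Nikodym derivative}\label{sec:exact}

We now eliminate the determinants by comparing Proposition \ref{prop:det} for different values of $n$. For $f\in C(I)$ and $n\ge1$, put
\[
F(f)=\PP(H<f),\qquad Q(f;\ul w,\ul\lambda)=\PP^{\ul\lambda}(\zeta=\infty,\ W_1<f).
\]
Both $F(f)$ and the one-path probability $Q(f;w,\lambda)$ are positive. For a large constant $f$ this is clear from Lemma \ref{lem:survive}. The general case follows by shifting all the Brownian motions together and using \eqref{eq:CM}.

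\begin{proposition}[Product inequality]\label{prop:product}
For all $f\in C(I)$,
\[
\frac{Q(f;\ul w,\ul\lambda)}{F(f)}\le\prod_{i=1}^n\frac{Q(f;w_i,\lambda_i)}{F(f)} .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:cdf} with $n=0$, the lower right $m\times m$ block of $G_f$ has determinant $F(f)>0$. Let $\Sigma$ be its $n\times n$ Schur complement. Take subsequences $\ul w'$ of $\ul w$ and $\ul\lambda'$ of $\ul\lambda$ of equal length. By \eqref{eq:cdf}, the corresponding minor of $\Sigma$ is
\[
\e^{\ul\lambda'\cdot\ul w'}Q(f;\ul w',\ul\lambda')/F(f)\ge0 .
\]
So $\Sigma$ is totally non-negative, and the claim is Hadamard's inequality $\det\Sigma\le\prod_i\Sigma_{ii}$ for such matrices \cite{GK}.

We recall its proof. If $\Sigma_{11}=0$, the $2\times2$ minors force the first row or column to vanish. Otherwise let $\Sigma'=[\Sigma_{ij}-\Sigma_{i1}\Sigma_{1j}/\Sigma_{11}]_{i,j\ge2}$. Its minors are minors of $\Sigma$ divided by $\Sigma_{11}$, so it is totally non-negative. Since $\Sigma'_{ii}\le\Sigma_{ii}$ and $\det\Sigma=\Sigma_{11}\det\Sigma'$, induction applies.
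\end{proof}

Take now a single path $W$, started from $w>g_1$ with drift $2\lambda>0$, and let $\mu_{w,\lambda}$ be its law on $I$. Let $\PP_f^{w,\lambda}$ be the joint law of $(H,W)$ given $W|_I=f$. Under it, $W$ is a Brownian bridge from $w$ to $f(\ell)$ on $[0,\ell]$, and a Brownian motion with drift $2\lambda$ from $f(r)$ on $[r,\infty)$. These two pieces and $H$ are independent. Put
\[
E_-=\{W>H\text{ on }[0,\ell]\},\qquad E_+=\{W>H\text{ on }[r,\infty)\}.
\]

\begin{theorem}[Covariance formula]\label{thm:exact}
For every $w>g_1$ and $\lambda>0$, and $\WW$-almost every $f$,
\[
\frac{\diff\nu}{\diff\mu_{w,\lambda}}(f)=\frac{F(f)^2}{Q(f;w,\lambda)}\ \Cov_f^{w,\lambda}\big(\one_{E_-},\one_{E_+}\ \big|\ H<f\big).
\]
\end{theorem}

In \eqref{eq:informal} the covariance is thus to be read with respect to the restricted measure $\PP_f^{w,\lambda}(\,\cdot\,;H<f)$, that is, as $F(f)$ times the covariance under the conditional probability measure. From here on, $\Cov_f^{w,\lambda}(\cdot,\cdot\mid H<f)$ always denotes the latter.

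\begin{proof}
Write $G$, $\psi$, $\theta$ for $G_f$, $\psi(f(\ell))$, $\theta(f(r))$ in the case $n=0$. Write their counterparts for $n=1$ as
\[
\widetilde G=\begin{pmatrix}a&\mathbf c^\top\\ \mathbf b&G\end{pmatrix},\qquad\widetilde\psi=\binom{\psi_0}{\psi},\qquad\widetilde\theta=\binom{\theta_0}{\theta},
\]
and put $\Sigma=a-\mathbf c^\top G^{-1}\mathbf b$. By Proposition \ref{prop:det} and Girsanov's theorem,
\begin{equation}\label{eq:three}
D:=\frac{\diff\nu}{\diff\WW}=F\,\theta^\top G^{-1}\psi,\qquad Q=\e^{-\lambda w}F\Sigma,\qquad\frac{\diff\mu_{w,\lambda}}{\diff\WW}=\e^{-\lambda w}\psi_0\theta_0 .
\end{equation}
Block inversion gives
\[
\widetilde\theta^\top\adj(\widetilde G)\,\widetilde\psi=\Sigma D+F\,(\psi_0-\mathbf c^\top G^{-1}\psi)(\theta_0-\theta^\top G^{-1}\mathbf b).
\]
On the other hand, conditioning on $W|_I$ shows that the left side of \eqref{eq:pdf} for $n=1$ equals $\PP_f^{w,\lambda}(H<f,E_-,E_+)\,\mu_{w,\lambda}(\diff f)$. Hence, for almost every $f$,
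\begin{equation}\label{eq:wick}
\PP_f^{w,\lambda}(H<f,E_-,E_+)=\frac{\Sigma D}{\psi_0\theta_0}+F\pi_-\pi_+,
\end{equation}
where $\pi_-=1-\mathbf c^\top G^{-1}\psi/\psi_0$ and $\pi_+=1-\theta^\top G^{-1}\mathbf b/\theta_0$. Note that $\pi_-$ does not depend on $\lambda$, and $\pi_+$ does not depend on $w$. After removing a null set, \eqref{eq:wick} also holds with either $w$ or $\lambda$ replaced by any large integer.

Let $w\to\infty$ along the integers. For $x<f(\ell)$, the ratio $\varphi_\ell(w-x)/\varphi_\ell(w-f(\ell))$ decreases to zero. By dominated convergence, $a/\psi_0\to0$ and $\mathbf c/\psi_0\to0$. The right side of \eqref{eq:wick} therefore tends to $F\pi_+$. On $[0,\ell]$, the path $W$ is $w(1-t/\ell)$ plus a bridge from $0$ to $f(\ell)$. So on $\{H(\ell)<f(\ell)\}$ the event $E_-$ holds for all large $w$. We obtain
\[
\PP_f^{w,\lambda}(H<f,E_+)=F\pi_+ .
\]

Similarly, let $\lambda\to\infty$ with $w$ fixed. Since $\e^{\lambda(y-f(r))}$ decreases to zero for $y<f(r)$, we have $a/\theta_0\to0$ and $\mathbf b/\theta_0\to0$. Since $H(t)=o(t)$, on $\{H(r)<f(r)\}$ the event $E_+$ holds for all large $\lambda$. Hence $\PP_f^{w,\lambda}(H<f,E_-)=F\pi_-$.

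Thus \eqref{eq:wick} says that $\Sigma D/(\psi_0\theta_0)$ is $F$ times the conditional covariance. Substituting \eqref{eq:three} finishes the proof.
\end{proof}

\begin{corollary}\label{cor:master}
For $\WW$-almost every $f$,
\[
Q(f;\ul w,\ul\lambda)\prod_{i=1}^n\frac{\diff\nu}{\diff\mu_{w_i,\lambda_i}}(f)\le\prod_{i=1}^n\PP_f^{w_i,\lambda_i}\big(H<f,\ E_-^c,\ E_+^c\big).
\]
\end{corollary}

\begin{proof}
The covariance of two indicators is unchanged when both events are complemented, so it is at most the probability that both events fail. Use this in Theorem \ref{thm:exact} for each $(w_i,\lambda_i)$ and multiply. Then apply Proposition \ref{prop:product} and $F\le1$.
\end{proof}

\section{Inhomogeneous BLPP: Radon-Nikodym derivative estimates}\label{sec:est}

\subsection{A depth-free estimate}
Suppose $g_1\le0$ and $b\ge0$, and put $X(t)=H(t)-bt$. Let $\rho$ be the density of $X|_I$ against $\mu$. Fix $\kappa\ge1$ and $n\in\N$. The height of $X$ is measured by the almost surely finite variable
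\begin{equation}\label{eq:Z}
Z=\sup_{t>0}\frac{X(t)-\kappa\dist(t,I)}{(t/\ell)\wedge1}.
\end{equation}
For $f\in C(I)$ we write
\begin{equation}\label{eq:V}
z=\min f,\qquad V=f(\ell)\wedge Z+f(r)\wedge Z-2z,\qquad\Lambda=\kappa+\sqrt n .
\end{equation}

We choose the auxiliary paths as follows. Put $\delta=n^{-1/2}$ and $\lambda_i=\kappa+(n+1-i)\delta\in[\kappa,\Lambda]$. Let $U_1,\dots,U_n$ be independent Brownian motions, independent of $X$, where $U_i$ starts from $2\lambda_i\ell$ and has drift $2\lambda_i$. By Girsanov's theorem, the density of $U_i|_I$ against $\mu$ is
\begin{equation}\label{eq:tilt}
c_i\,\e^{\lambda_i(f(\ell)+f(r))},\qquad c_i=\e^{-(3\ell+r)\lambda_i^2}.
\end{equation}
Put
\[
\widetilde Q(f)=\PP\big(U_1>\dots>U_n>X\text{ on }[0,\infty),\ U_1<f\big).
\]
Apply Corollary \ref{cor:master} to the paths $W_i(t)=U_i(t)+bt$, and then subtract $bt$ from every path. This gives, for almost every $f$,
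\begin{equation}\label{eq:master}
\widetilde Q(f)\,\rho(f)^n\le\prod_{i=1}^nc_i\,\e^{\lambda_i(f(\ell)+f(r))}\,\PP\big(X<f,\ E_{i,-}^c,\ E_{i,+}^c\ \big|\ U_i|_I=f\big),
\end{equation}
where $E_{i,-}=\{U_i>X\text{ on }[0,\ell]\}$ and $E_{i,+}=\{U_i>X\text{ on }[r,\infty)\}$.

Time inversion makes the two sides of $I$ look alike. Put $s=\ell(\ell-t)/t$ for $0<t\le\ell$, and $s=t-r$ for $t\ge r$. Then
\begin{equation}\label{eq:sides}
\begin{aligned}
\tfrac\ell tU_i(t)&=U_i(\ell)+2\lambda_is+B_i^-(s),&\quad\tfrac\ell tX(t)&\le Z+\kappa s&\quad&(0<t\le\ell),\\
U_i(t)&=U_i(r)+2\lambda_is+B_i^+(s),&X(t)&\le Z+\kappa s&&(t\ge r).
\end{aligned}
\end{equation}
Here the $B_i^\pm$ are independent Brownian motions from the origin, independent of $X$ and of $\ul U|_I$.

\begin{lemma}\label{lem:corridor}
There is a constant $C$, depending only on $r-\ell$, such that for all $f\in C(I)$,
\[
\widetilde Q(f)\ge\PP(Z\le z-\sqrt n)\prod_{i=1}^n\Big(c_i\,\e^{2\lambda_iz}\,\e^{-Cn-2\kappa\sqrt n}\,\varphi_\ell(|z|+\sqrt n)\Big).
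\]
\end{lemma}

\begin{proof}
Put $z_i=z-(i-\frac12)\delta$. Consider the independent events
\[
\{Z\le z-\sqrt n\},\qquad\{|U_i-z_i|\le\delta/4\text{ on }I\},\qquad\{|B_i^\pm(s)|<\tfrac\delta4(1+s)\ \forall s\ge0\},\qquad1\le i\le n .
\]
On their intersection, $f>U_1>\dots>U_n>X$ on $I$. In the coordinates \eqref{eq:sides}, the gap between consecutive $U_i$ exceeds $\frac\delta2+2\delta s-\frac\delta2(1+s)\ge0$, and the lowest of them exceeds $z-\sqrt n+\kappa s$. The paths are also ordered at time zero. So the event defining $\widetilde Q(f)$ occurs.

By \eqref{eq:ball}, each event involving $B_i^\pm$ has probability at least $\e^{-Cn}$. A path stays within $\delta/4$ of $z_i$ on $I$ if it starts within $\delta/8$ of $z_i$ and moves by less than $\delta/8$. So this corridor has $\mu$-measure at least $\frac\delta4\varphi_\ell(|z|+\sqrt n)\e^{-Cn}$. On it, the density \eqref{eq:tilt} is at least $c_i\e^{2\lambda_iz-2\Lambda\sqrt n}$. Multiplying these bounds proves the lemma.
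\end{proof}

\begin{theorem}[Depth-free estimate]\label{thm:free}
There is a constant $C$, depending only on $r-\ell$, such that for all $m$, all initial data with $g_1\le0$, all $b\ge0$, $\kappa\ge1$ and $n\in\N$, and $\mu$-almost every $f$,
\[
\rho(f)\le\frac{\e^{Cn+2\kappa\sqrt n}}{\varphi_\ell(|z|+\sqrt n)}\cdot\frac{\EE\big[\e^{\kappa V}\vee\e^{\Lambda V};\ X<f\big]}{\PP(Z\le z-\sqrt n)^{1/n}} .
\]
\end{theorem}

\begin{proof}
Given $X$ and $U_i|_I=f$, the events $E_{i,-}$ and $E_{i,+}$ are independent. By \eqref{eq:sides} and \eqref{eq:line}, the conditional probability of $E_{i,-}^c$ is at most
\[
\e^{-(2\lambda_i-\kappa)(f(\ell)-Z)_+}\le\e^{-\lambda_i(f(\ell)-Z)_+}.
\]
The same holds for $E_{i,+}^c$ with $f(r)$ in place of $f(\ell)$. The $i$-th factor on the right of \eqref{eq:master} is therefore at most $c_i\e^{2\lambda_iz}\EE[\e^{\lambda_iV};X<f]$. Now use $\lambda_i\in[\kappa,\Lambda]$ and Lemma \ref{lem:corridor}, and take $n$-th roots.
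\end{proof}

\subsection{Optimal growth in the depth}
For Theorem \ref{thm:main} we take $n$ proportional to $m$. We first prove a pathwise estimate.

\begin{proposition}\label{prop:pathwise}
There is a constant $C=C_{\ell,r}$ such that for all $m$, all $\ul g$, all $\eta\in(0,1]$ and $\mu$-almost every $f$,
\[
\frac{\diff\nu}{\diff\mu}(f)\le\exp\big(C\eta^{-2}(m+g_1^2)+C\eta\norm f^2\big).
\]
\end{proposition}

\begin{proof}
Constants depend only on $\ell$ and $r$. First let $g_1=0$. Take $b=0$, $n=\lceil m/\eta\rceil$ and $\kappa=4\sqrt n(1\vee\ell^{-1})$. Since $c_i\le1$, \eqref{eq:master} gives
\begin{equation}\label{eq:crude}
\rho(f)\le\e^{C\sqrt n\norm f}\,F(f)\,\widetilde Q(f)^{-1/n}.
\end{equation}

We claim that $\widetilde Q(0)\ge\e^{-Cn^2}$. Apply Lemma \ref{lem:survive} to a single path with $\lambda=\sqrt n$ and $w=2\sqrt n$. This path is $2\sqrt n(1+t)+B(t)$ for a Brownian motion $B$ independent of $H$. As $\EE S_m\le\sqrt n$, it stays above $H$ forever with probability at least $\PP(S_m<2\sqrt n)\ge\frac12$. By \eqref{eq:line}, $B(t)<2(1+t)$ for all $t$ with probability $1-\e^{-4}$. So with probability at least $\frac14$ we have $H(t)\le4\sqrt n(1+t)$ for all $t$, and in that case $Z\le4\sqrt n(1+r)$.

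Adding $-a((t/\ell)\wedge1)$ to $B_1,\dots,B_m$ lowers $Z$ by $a$. Using \eqref{eq:CM} with $a=(5+4r)\sqrt n$ and exponent $2$, we get
\[
\PP(Z\le-\sqrt n)\ge\tfrac1{16}\e^{-ma^2/2\ell}\ge\e^{-Cn^2}.
\]
Since $c_i\ge\e^{-Cn}$, Lemma \ref{lem:corridor} now proves the claim.

Next, let $\gamma\le f$ on $I$. Adding $\gamma$ to all $n+m$ Brownian motions maps the event defining $\widetilde Q(0)$ into the event defining $\widetilde Q(f)$. By \eqref{eq:CM} and $n+m\le(1+\eta)n$,
\[
\widetilde Q(f)^{1/n}\ge\exp\big(-Cn/\eta-(1+\eta)^2\cI_f\big).
\]
Since $H\ge B_1$, \eqref{eq:convex} gives $F(f)\le\e^{-\cI_f}$. Hence \eqref{eq:crude} and \eqref{eq:convex} yield
\[
\rho(f)\le\exp\big(C\sqrt n\norm f+Cn/\eta+3\eta\cI_f\big)\le\exp\big(Cm/\eta^2+C\eta\norm f^2\big).
\]

For general $g_1$, let $\rho$ be the density for the data $(g_k-g_1)_k$. Then
\[
\frac{\diff\nu}{\diff\mu}(f)=\rho(f-g_1)\exp\Big(\frac{2g_1f(\ell)-g_1^2}{4\ell}\Big),
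\]
and the result follows from $2|g_1|\norm f\le g_1^2/\eta+\eta\norm f^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For small $c>0$ we have $\int\e^{c\norm f^2}\diff\mu<\infty$. The upper bound follows by taking $\eta$ to be a small multiple of $1/p$ in Proposition \ref{prop:pathwise}.

If $\ul g=\ul0$, then $H(\ell)$ has the law of a top GUE eigenvalue, and $H(\ell)/\sqrt m\to\sqrt{8\ell}$ in probability \cite{Bar, GTW}. Fix $0<a<\sqrt{8\ell}$ and let $A=\{f:f(\ell)\ge a\sqrt m\}$. Then $\nu(A)\to1$ and $\mu(A)\le\e^{-a^2m/4\ell}$. By H\"older's inequality, $\nu(A)\le\norm{\diff\nu/\diff\mu}_{L^p(\mu)}\mu(A)^{1-1/p}$. Let $m\to\infty$ and then $a\uparrow\sqrt{8\ell}$.
\end{proof}

\begin{remark}
Theorem 4.2 of \cite{TSa} asserts a lower bound $c_p\e^{d_pm^2}$ for $\ul g=\ul0$ and large $p$, which is incompatible with Theorem \ref{thm:main}. Its proof equates the norm of the density of the top curve with the norm of the joint density of all $m$ curves of Dyson Brownian motion. The first density is a conditional expectation of the second, so only an upper bound on the first norm follows.
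\end{remark}

\section{Applications and future directions}\label{sec:kpz}

In this section we prove Theorem \ref{thm:kpz}. The interval $I=[\ell,r]\subset\R$ is now arbitrary, and constants may depend on it. Put
\[
\Theta=\sup_{x,y\in\R}\big(\cR(x,y)-|x|-|y|\big).
\]
Lemma \ref{lem:theta} shows that
\begin{equation}\label{eq:theta}
\EE\,\e^{\lambda\Theta_+}\le\e^{C\lambda^3}\quad(\lambda\ge1),\qquad\PP(\Theta<-M)\ge\e^{-C(1+M)^4}\quad(M\ge0).
\end{equation}
In particular $\Theta<\infty$. For finitary $h_0$ and bounded $y$, the supremum defining $\fh(y)$ can therefore be restricted to a random compact set, so $\fh$ is continuous.

\subsection{The depth-free estimate in the KPZ limit}
We keep the notation \eqref{eq:V}, now with
\[
Z=\sup_{y\in\R}\big(\fh(y)-\kappa\dist(y,I)\big).
\]

\begin{proposition}\label{prop:limit}
Suppose $h_0$ is finite at only finitely many points. Then $\fh|_I$ has a density $D$ against $\WW$, and for almost every $f$ and all $\kappa,n\in\N$,
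\begin{equation}\label{eq:limit}
D(f)\le\e^{Cn+2\kappa\sqrt n}\ \frac{\EE\big[\e^{\kappa V}\vee\e^{\Lambda V};\ \fh\le f\big]}{\PP(Z<z-\sqrt n)^{1/n}} .
\end{equation}
The constant $C$ depends only on $r-\ell$.
\end{proposition}

\begin{proof}
It suffices to treat one pair $(\kappa,n)$. With $x$ ranging over the points where $h_0$ is finite, put
\begin{equation}\label{eq:XT}
X_T(t)=\max_x\big(h_0(x)-4T^2-4Tx+B[(0,k_T(x))\to(t,1)]\big)-4Tt .
\end{equation}
For large $T$, this has the form treated in Theorem \ref{thm:free}, with $b=4T$, $m=\max_xk_T(x)$ and
\[
g_k=\max\{h_0(x)-4T^2-4Tx:\ k_T(x)\ge k\}\le0 .
\]
By (A4), $X_T(T+\cdot)\to\fh$ locally uniformly, in probability.

Let $Z_T$ be the variable \eqref{eq:Z} for $X_T$ and the interval $T+I$. By Lemma \ref{lem:tight}, $\sup_tX_T(t)\le K$ with probability close to one when $K$ is large, uniformly in large $T$. On this event, times at distance at least $K'>K$ from $T+I$ contribute at most $K-K'$ to the supremum \eqref{eq:Z}. At the remaining times the denominator in \eqref{eq:Z} tends to $1$ uniformly. Hence $Z_T\to Z$ in probability.

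Apply Theorem \ref{thm:free} on $T+I$ and multiply by $\varphi_{T+\ell}(f(\ell))$. This gives an upper bound $\Psi_T(f)$ for the $\WW$-density of $X_T(T+\cdot)|_I$. The ratio $\varphi_{T+\ell}(f(\ell))/\varphi_{T+\ell}(|z|+\sqrt n)$ tends to $1$, uniformly for bounded $f$. Since $V\le2\osc f$, the quantity $\e^{\kappa V}\vee\e^{\Lambda V}$ is a bounded continuous function of $Z$. By the portmanteau theorem, $\limsup_T\Psi_T\le\Psi$, where $\Psi$ is the right side of \eqref{eq:limit}.

We have $Z\le\Theta+C_{h_0}$, so \eqref{eq:theta} gives $\PP(Z<-K)>0$ for all $K$. Thus, on each bounded subset of $C(I)$, the function $\Psi$ is bounded and the $\Psi_T$ are uniformly bounded for large $T$. Such sets have finite $\WW$-measure. For bounded open $O$, the portmanteau theorem and Fatou's lemma give
\[
\PP(\fh|_I\in O)\le\liminf_T\int_O\Psi_T\,\diff\WW\le\int_O\Psi\,\diff\WW .
\]
Outer regularity extends this to bounded Borel sets, which proves the proposition.
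\end{proof}

In \eqref{eq:limit}, the integer $n$ may be chosen as a function of $f$. Bounds on $D$ pass to the increments through
\begin{equation}\label{eq:shift}
\varrho(f)=\int_\R D(f+a)\,\diff a .
\end{equation}

Bounds on $\norm\varrho_{L^p}$, $1<p\le\infty$, that are uniform over finitely supported data extend to general data as follows. Given $x_0$ with $h_0(x_0)>-\infty$, choose $x_1,x_2,\dots$ such that the points $(x_j,h_0(x_j))$ are dense in the finite part of the graph of $h_0$. The fixed points started from the restrictions of $h_0$ to $\{x_0,\dots,x_j\}$ increase to $\fh$. By Dini's theorem they converge uniformly on $I$. An $L^p$ bound on densities is preserved under weak convergence, by duality against bounded continuous functions. \emph{In the next two proofs we may therefore assume that $h_0$ is finitely supported.}

\subsection{Initial data of linear growth}

\begin{proof}[Proof of Theorem \ref{thm:kpz}(i)]
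We may take $A\in\N$. Constants depend only on $A$ and $I$. We have
\[
\fh(y)\le\Theta+|y|+\sup_x\big(A+(A+1)|x|-(x-y)^2\big)\le\Theta+C+(A+2)|y| .
\]
With $\kappa=A+2$, this gives $Z\le\Theta+C$.

Put $M=z_-$. Evaluating at a point where $f$ attains its minimum and using (A1) and (A2),
\[
\PP(\fh\le f)\le\PP\big(h_0(x_0)+\cS(x_0,\cdot)\le f\big)\le\PP(\cR(0,0)\le z+C)\le C\e^{-cM^3}.
\]
Choose $n=\lceil(1+M)^{3/2}\rceil$, so that $\Lambda\le C(1+M)^{3/4}$. By \eqref{eq:theta},
\[
\PP(Z<z-\sqrt n)^{-1/n}\le\e^{C(1+M)^4/n}\le\e^{C(1+M)^{5/2}}.
\]
Since $V\le2(Z-z)$ and $\kappa\ge1$, we have $\e^{\kappa V}\vee\e^{\Lambda V}\le\e^{2\Lambda(Z_++M)-2z_+}$. By Cauchy-Schwarz and \eqref{eq:theta}, the expectation in \eqref{eq:limit} is at most $\exp(C\Lambda^3+2\Lambda M-cM^3-2z_+)$. Altogether,
\[
D(f)\le\exp\big(C(1+M)^{5/2}-cM^3-2z_+\big)\le C\e^{-|\min f|},
\]
and \eqref{eq:shift} gives $\varrho\le2C$.
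\end{proof}

\subsection{Finitary initial data}
As in \cite{SV, TSb}, we reach general data by truncation. For this we need to know how the norm grows with the support.

\begin{proposition}\label{prop:compact}
Let $L\in\N$, and let $h_0$ be finitary and equal to $-\infty$ outside $[-L,L]$. Then $\norm\varrho_{L^p(\mu_0)}\le\e^{C_pL^2}$ for $1<p<\infty$, where $C_p$ depends only on $p$ and $I$.
\end{proposition}

\begin{proof}
Adding a constant to $h_0$ does not change $\varrho$. So assume $\max_x(h_0(x)-x^2)=0$, attained at $x_*$. Then
\[
\fh(y)\le\Theta+L+(2L+1)|y|\quad(y\in\R),\qquad\fh(y)\ge\cR(x_*,y)-C_0L\quad(y\in I).
\]
Take $\kappa=2L+1$, so that $Z\le\Theta+CL$. Put $M=z_-$, $M'=(M-C_0L)_+$ and $n=\lceil M+L\rceil^2$. Then $\Lambda\le C(M+L)$, and by \eqref{eq:theta},
\[
\e^{Cn+2\kappa\sqrt n}\,\PP(Z<z-\sqrt n)^{-1/n}\le\e^{C(M+L)^2}.
\]
Since $V\le2\osc f$ and $V\le2(Z-z)$, we have $\e^{\kappa V}\vee\e^{\Lambda V}\le\e^{2\Lambda\osc f}(1\wedge\e^{Z-z})$. By (A2) and \eqref{eq:theta}, the expectation in \eqref{eq:limit} is at most
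\[
\e^{2\Lambda\osc f}\min\big(C\e^{-cM'^3},\ \e^{CL-z}\big).
\]
Use the first term of the minimum when $z<0$ and the second when $z\ge0$. Since $M\le M'+C_0L$, Young's inequality gives
\[
D(f)\le\exp\Big(C\big(L^2+L\osc f+(\osc f)^{3/2}\big)-|\min f|\Big).
\]
By \eqref{eq:shift}, $\varrho(f)\le2\exp(C(L^2+L\osc f+(\osc f)^{3/2}))$. The result follows because $\osc f$ has Gaussian tails under $\mu_0$.
\end{proof}

Let $\fh^L$ be the fixed point started from the restriction of $h_0$ to $[-L,L]$.

\begin{lemma}\label{lem:trunc}
Let $\beta\in\{1,4/3\}$, and let $h_0$ be finitary with $(x^2-h_0(x))/|x|^\beta\to\infty$. For each $K>0$ and all large $L$,
\[
\PP(\fh|_I\ne\fh^L|_I)\le\e^{-KL^{3\beta/2}}.
\]
\end{lemma}

\begin{proof}
Fix $K'\ge1$ and a point $x_0$ with $h_0(x_0)>-\infty$. For large $L$, all $y\in I$ and all $|x|>L$,
\[
h_0(x)-(x-y)^2\le-3K'|x|^\beta,\qquad h_0(x_0)-(x_0-y)^2\ge-K'L^\beta .
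\]
So $\fh=\fh^L$ on $I$ provided $|\cR(x,y)|\le K'(|x|\vee L)^\beta$ on $\R\times I$. By (A1), (A2) and a union bound over unit squares, this fails with probability at most $CL\exp(-cK'^{3/2}L^{3\beta/2})$. Take $K'$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kpz}(iii) and of sufficiency in (ii)]
Fix $q\ge4$ and $K>0$. By Proposition \ref{prop:compact}, H\"older's inequality and Lemma \ref{lem:trunc}, for all large $L$ and all Borel $E$,
\[
\nu_0(E)\le\e^{C_qL^2}\mu_0(E)^{1-1/q}+\e^{-KL^{3\beta/2}}.
\]
In particular $\nu_0\ll\mu_0$. If $\mu_0(E)=\e^{-s}$ with $s$ large, take $L=\lfloor(s/qC_q)^{1/2}\rfloor$. This gives
\[
\nu_0(E)\le\e^{-(1-2/q)s}+\exp\big(-c_qKs^{3\beta/4}\big),
\]
where $c_q$ does not depend on $K$. With $\beta=1$ this proves (iii), as $K$ is arbitrary.

Under \eqref{eq:43} we may take $\beta=4/3$ and $K=1/c_q$. Then $\nu_0(E)\le C\mu_0(E)^{1-2/q}$ for all $E$, with $C$ depending on $q$ and $h_0$. Taking $E=\{\varrho>u\}$ gives $\mu_0(\varrho>u)\le Cu^{-q/2}$. Since $q$ is arbitrary, $\varrho\in L^{\infty-}(\mu_0)$.
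\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thm:kpz}(ii)]
Suppose \eqref{eq:43} fails. By reflection symmetry, we may assume that for some $K>0$ there are arbitrarily large $a>0$ with $h_0(a)\ge a^2-Ka^{4/3}$. We show that $\fh$ has slope of order $a$ with probability at least $\e^{-O(a^2)}$.

Let $A_1$ be the event that
\[
\sup_{x\le a/2}\big(h_0(x)+\cS(x,0)\big)\le K'\qquad\text{and}\qquad\cR(a\pm a^{2/3},0)\ge-K' .
\]
The supremum is at most $\fh(0)$. So we can fix $K'$ such that $\PP(A_1)\ge\frac12$ for all $a$.

By (A1), $u\mapsto\cR(a+u,0)-u^2$ has the law of $\cS(\cdot,0)$. For $a\ge8$, the event $A_1$ depends only on its values for $|u|\ge a^{2/3}$. By (A5), conditionally on $A_1$, the variable $\cR(a,0)$ dominates a Gaussian variable with mean $-K'-a^{4/3}$ and variance $a^{2/3}$. Hence, for large $a$, the event
\[
A_2=A_1\cap\{\cR(a,0)>Ka^{4/3}+K'\}
\]
has probability at least $\e^{-C_1a^2}$, where $C_1$ depends only on $K$.

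On $A_2$ we have $h_0(a)+\cS(a,0)>K'$, so the supremum defining $\fh(0)$ can be restricted to $x>a/2$. For $d>0$, the monotonicity in (A1) then gives
\[
\fh(d)-\fh(0)\ge\cS(a/2,d)-\cS(a/2,0).
\]
The right side has the law of $ad+\cS(0,d)-\cS(0,0)$. By part (i) for narrow wedge data, it is less than $ad/2$ with probability at most $C_d\e^{-a^2d/16}$. Therefore
\[
\PP\big(\fh(d)-\fh(0)\ge ad/2\big)\ge\e^{-C_1a^2}-C_d\e^{-a^2d/16}.
\]
If $\varrho\in L^p(\mu_0)$ on $[-d,d]$, then H\"older's inequality bounds the left side by $\norm\varrho_{L^p}\e^{-(1-1/p)a^2d/16}$. When $(1-1/p)d>16C_1$, this is a contradiction as $a\to\infty$.
\end{proof}

\subsection{Future directions}
Two questions are left open. Theorem \ref{thm:main} determines the order of $\log\norm{\diff\nu/\diff\mu}_{L^p}$ in $m$, but not the constant, and we do not claim that the factor $p^2$ is optimal. Theorem \ref{thm:kpz} gives the exact growth threshold for $L^{\infty-}$ control, but only a sufficient condition for $L^\infty$ control.

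\section{Appendix}\label{sec:app}

\subsection{A determinant estimate}
We use the notation from the proof of Lemma \ref{lem:KM}.

\begin{lemma}\label{lem:cutoff}
There is a constant $C$, independent of $\varepsilon\in(0,1]$, such that
\[
|\Delta_{u\chi_\varepsilon}(\ul w,\ul h)|\le C\e^{C(|\ul w|+|\ul h|)}\qquad\text{whenever }h_1\ge\dots\ge h_m .
\]
\end{lemma}

\begin{proof}
If $h_1>a+2\varepsilon$, a row vanishes. Otherwise, the $h_i$ lying in $(a,a+2\varepsilon]$ are $h_1,\dots,h_k$ for some $k\ge0$. All other rows obey exponential bounds that are uniform in $\varepsilon$. For $i\le k$, the Leibniz rule and Taylor expansion at $a$ give
\[
(u\chi_\varepsilon)^{(i-1)}(h_i)=\varepsilon^{-(i-1)}\Big(\sum_{j=0}^{k-1}\varepsilon^jc_{ij}\,u^{(j)}(a)+\varepsilon^kv_i\Big),
\]
with scalars $c_{ij}$ and vectors $v_i$ bounded uniformly in $\varepsilon$ and $\ul h$. Expand the determinant multilinearly in these $k$ rows. A non-zero term uses each vector $u^{(j)}(a)$ at most once. It therefore carries a power of $\varepsilon$ at least $0+1+\dots+(k-1)$, which cancels the prefactors.
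\end{proof}

\subsection{Tail estimates for the Airy sheet}
For the lower tail we cut time into strips and use positive association, in the manner of \cite{GH}.

\begin{lemma}\label{lem:theta}
The estimates \eqref{eq:theta} hold.
\end{lemma}

\begin{proof}
By (A1), (A2) and a union bound over unit squares, $\PP(\Theta>s)\le C\e^{-cs^{3/2}}$. This gives the first estimate.

Brownian last passage values are limits of non-decreasing functions of finitely many independent Brownian increments. Independent variables are positively associated, and association is preserved by non-decreasing maps and by convergence in law \cite{EPW}. By (A4), any finitely many values of $\cR$ are associated. By continuity, so are the suprema of $\cR$ over finitely many squares.

By (A1), (A2) and continuity, we can tile $\R^2$ by translates $\square$ of a small square with $\PP(\sup_\square\cR\le-1)>0$. Together with the upper tail bound in (A2), this gives
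\[
\PP\big(\textstyle\sup_\square\cR\le-1+s\big)\ge\exp(-C\e^{-s}),\qquad s\ge0 .
\]
For $k\in\N$ put $\eta=k^{-1/3}/3$, and consider the event
\begin{equation}\label{eq:strip}
\cR(x,y)\le-1+\eta|y|/k+\eta|x-y|\qquad\text{for all }x,y\in\R .
\end{equation}
By association, its probability is at least
\[
\exp\Big(-C\iint\e^{-\eta|y|/k-\eta|x-y|}\,\diff x\,\diff y\Big)\ge\e^{-Ck/\eta^2}.
\]
So $k$ independent sheets $\cS_1,\dots,\cS_k$ all satisfy \eqref{eq:strip} with probability at least $\e^{-Ck^{8/3}}$.

On this event, take any $x_0,\dots,x_k$, and put $d_i=x_i-x_{i-1}$ and $\bar d=(x_k-x_0)/k$. Since $|x_i|\le|x_k|+\sum_j|d_j|$,
\begin{align*}
\sum_{i=1}^k\cS_i(x_{i-1},x_i)&\le-k+\eta|x_k|+\sum_{i=1}^k\big(2\eta|d_i|-d_i^2\big)\\
&\le-k+k\eta^2+\eta|x_k|+2\eta|x_k-x_0|-(x_k-x_0)^2/k .
\end{align*}
The second line uses $\sum_id_i^2=k\bar d^2+\sum_i(d_i-\bar d)^2$ and $2\eta|d_i-\bar d|-(d_i-\bar d)^2\le\eta^2$.

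Set $x_0=k^{2/3}x$ and $x_k=k^{2/3}y$, and divide by $k^{1/3}$. By (A3), with probability at least $\e^{-Ck^{8/3}}$,
\[
\cR(x,y)\le-k^{2/3}+\tfrac19+\tfrac13|y|+\tfrac23|x-y|\le-k^{2/3}+\tfrac19+|x|+|y|\qquad\text{for all }x,y .
\]
Taking $k=\lceil(1+M)^{3/2}\rceil$ gives the second estimate.
\end{proof}

\subsection{A global bound for the pre-limit}

\begin{lemma}\label{lem:tight}
For $X_T$ as in \eqref{eq:XT}, $\lim_{K\to\infty}\limsup_{T\to\infty}\PP(\sup_{t\ge0}X_T(t)>K)=0$.
\end{lemma}

\begin{proof}
It suffices to treat one point $x$, with $h_0(x)=0$. The process $B[(0,k)\to(\cdot,1)]$ is the top line of a Dyson Brownian motion \cite{OY}. By \cite[Proposition 4.3]{DV} and Brownian scaling, the following holds for all $k\ge1$ and $t_0,A>0$. With probability at least $1-C\e^{-cA^{3/2}}$, for all $t>0$,
\[
B[(0,k)\to(t,1)]\le2\sqrt{2kt}+\sqrt{2t}\,k^{-1/6}\Big(A+C\log^{2/3}\big(1+k^{1/3}|\log(t/t_0)|\big)\Big).
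\]
Take $k=k_T(x)$ and $t_0=k/8T^2=T+x+O(T^{-2})$, and write $t=t_0v^2$. Then $2\sqrt{2kt}-4Tt=4Tt_0(1-(v-1)^2)$ and $\sqrt{2t_0}\,k^{-1/6}\to1$. We also have $\log^{2/3}(1+s)\le1+s$ and $v|\log v|\le|v-1|+(v-1)^2$. So on the above event, for large $T$,
\[
X_T(t)\le1-3T^2(v-1)^2+C(A+1)(1+|v-1|)+CT\big(|v-1|+(v-1)^2\big).
\]
For large $T$, the right side is bounded in $v$ by a constant depending only on $A$.
\end{proof}

\begin{thebibliography}{AFvM10}

\bibitem[AFvM10]{AFM} M. Adler, P. L. Ferrari and P. van Moerbeke. Airy processes with wanderers and new universality classes. \emph{Ann. Probab.} 38, 2010.

\bibitem[Bar01]{Bar} Y. Baryshnikov. GUEs and queues. \emph{Probab. Theory Related Fields} 119, 2001.

\bibitem[BBO05]{BBO} P. Biane, P. Bougerol and N. O'Connell. Littelmann paths and Brownian paths. \emph{Duke Math. J.} 130, 2005.

\bibitem[BCR15]{BCR} A. Borodin, I. Corwin and D. Remenik. Multiplicative functionals on ensembles of non-intersecting paths. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 51, 2015.

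\bibitem[BS03]{BS} A. Borodin and A. Soshnikov. Janossy densities I. Determinantal ensembles. \emph{J. Stat. Phys.} 113, 2003.

\bibitem[CH14]{CH} I. Corwin and A. Hammond. Brownian Gibbs property for Airy line ensembles. \emph{Invent. Math.} 195, 2014.

\bibitem[CHH23]{CHH} J. Calvert, A. Hammond and M. Hegde. Brownian structure in the KPZ fixed point. \emph{Ast\'erisque} 441, 2023.

\bibitem[Dau24]{Dau} D. Dauvergne. Wiener densities for the Airy line ensemble. \emph{Proc. Lond. Math. Soc.} 129, 2024.

\bibitem[DOV22]{DOV} D. Dauvergne, J. Ortmann and B. Vir\'ag. The directed landscape. \emph{Acta Math.} 229, 2022.

\bibitem[DV21]{DV} D. Dauvergne and B. Vir\'ag. Bulk properties of the Airy line ensemble. \emph{Ann. Probab.} 49, 2021.

\bibitem[EPW67]{EPW} J. D. Esary, F. Proschan and D. W. Walkup. Association of random variables, with applications. \emph{Ann. Math. Statist.} 38, 1967.

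\bibitem[GH23]{GH} S. Ganguly and M. Hegde. Optimal tail exponents in general last passage percolation via bootstrapping \& geodesic geometry. \emph{Probab. Theory Related Fields} 186, 2023.

\bibitem[GK02]{GK} F. R. Gantmacher and M. G. Krein. \emph{Oscillation matrices and kernels and small vibrations of mechanical systems}. AMS Chelsea, revised edition, 2002.

\bibitem[GTW01]{GTW} J. Gravner, C. A. Tracy and H. Widom. Limit theorems for height fluctuations in a class of discrete space and time growth models. \emph{J. Stat. Phys.} 102, 2001.

\bibitem[Ham19]{Ham} A. Hammond. A patchwork quilt sewn from Brownian fabric: regularity of polymer weight profiles in Brownian last passage percolation. \emph{Forum Math. Pi} 7, 2019.

\bibitem[KM59]{KM} S. Karlin and J. McGregor. Coincidence probabilities. \emph{Pacific J. Math.} 9, 1959.

\bibitem[MQR21]{MQR} K. Matetski, J. Quastel and D. Remenik. The KPZ fixed point. \emph{Acta Math.} 227, 2021.

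\bibitem[NQR20]{NQR} M. Nica, J. Quastel and D. Remenik. One-sided reflected Brownian motions and the KPZ fixed point. \emph{Forum Math. Sigma} 8, 2020.

\bibitem[OY02]{OY} N. O'Connell and M. Yor. A representation for non-colliding random walks. \emph{Electron. Commun. Probab.} 7, 2002.

\bibitem[RRV11]{RRV} J. Ram\'irez, B. Rider and B. Vir\'ag. Beta ensembles, stochastic Airy spectrum, and a diffusion. \emph{J. Amer. Math. Soc.} 24, 2011.

\bibitem[Sas05]{Sas} T. Sasamoto. Spatial correlations of the 1D KPZ surface on a flat substrate. \emph{J. Phys. A} 38, 2005.

\bibitem[SV21]{SV} S. Sarkar and B. Vir\'ag. Brownian absolute continuity of the KPZ fixed point with arbitrary initial condition. \emph{Ann. Probab.} 49, 2021.

\bibitem[TS25a]{TSa} P. Tassopoulos and S. Sarkar. Radon-Nikodym derivative of inhomogeneous Brownian last passage percolation. arXiv:2509.19414, 2025.

\bibitem[TS25b]{TSb} P. Tassopoulos and S. Sarkar. Quantitative Brownian regularity of the KPZ fixed point with arbitrary initial data. arXiv:2509.19415, 2025.

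\bibitem[TS26]{TSc} P. Tassopoulos and S. Sarkar. The KPZ fixed point and Brownian motion share the same null sets. arXiv:2604.03358, 2026.

\bibitem[War07]{War} J. Warren. Dyson's Brownian motions, intertwining and interlacing. \emph{Electron. J. Probab.} 12, 2007.

\end{thebibliography}
\end{document}
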